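\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\dem}{\mathsf{dem}}
\newcommand{\cp}{\mathsf{cap}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\e}{\varepsilon}
\newcommand{\Disk}{\mathbb{D}}

\begin{document}

\title{{\bf Integral and nearly exact forms of the\\ node-capacitated Okamura-Seymour theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Mendel, and Moharrami proved that if a node-capacitated planar network has all its terminals on one face and satisfies the cut condition, then an unspecified constant fraction of the demands can be routed fractionally. We show that all the demands can be routed with congestion $9$. For integer data the routing is half-integral, so there is an integral routing with congestion $18$. Congestion below $2$ cannot be guaranteed, even fractionally.

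We also consider networks with capacities on both edges and nodes. For every $\e\in(0,1]$, the cut condition gives a routing with congestion $1+\e$ on the edges and $O(1/\e)$ on the nodes, and the order $1/\e$ is optimal. The proofs are deterministic and work with shortest paths in the planar dual.
\end{abstract}

\setcounter{tocdepth}{2} {\small \tableofcontents}

\section{Introduction}

A multi-commodity flow can exist only if every cut has room for the demand that it separates. Okamura and Seymour \cite{OS81} identified a basic class of planar instances in which this condition is also sufficient. We are concerned with how much of their theorem survives when the vertices have capacities.

A {\em network} is a finite undirected graph $G=(V,E)$ with capacities $\cp:V\cup E\to[0,\infty]$ and a demand $\dem(s,t)\in[0,\infty)$ for each unordered pair of distinct vertices. The {\em terminals} are the vertices that belong to a pair of positive demand. A {\em routing} assigns non-negative weights to simple paths so that the $s$-$t$ paths have total weight $\dem(s,t)$ for every pair. It is {\em integral} if the weights are integers, and {\em half-integral} if they are multiples of $\frac12$. For $z\in V\cup E$, let $\load(z)$ be the total weight of the paths containing $z$.

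A set $S\subseteq V\cup E$ {\em separates} $s$ and $t$ if every $s$-$t$ path contains an element of $S$. The {\em cut condition} requires that
$$
\sum_{z\in S}\cp(z)\ \geq \sum_{\{s,t\}\text{ separated by }S}\dem(s,t)\qquad\text{for every } S\subseteq V\cup E\,.
$$
A {\em one-face network} is a network on a plane graph in which some face is incident to all the terminals.

\begin{theorem}[\cite{OS81}]\label{thm:OS}
If a one-face network satisfies the cut condition and all its vertex capacities are infinite, then it has a routing with $\load(e)\leq\cp(e)$ for every edge $e$. If the demands and the finite capacities are integers, the routing can be taken half-integral.
\end{theorem}

\noindent
{\bf Vertex capacities.}
Lee, Mendel, and Moharrami \cite{LMM15} showed that with vertex capacities the cut condition may force congestion $7/5$, and that it always gives a routing with congestion $O(1)$. Their proof rounds the dual linear program by means of random embeddings into trees. It leaves the constant unspecified, and it produces only a fractional routing, whereas a motivation for their work was the vertex-disjoint paths problem. Our first result addresses both points.

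\begin{theorem}[Integral node-capacitated Okamura-Seymour Theorem]\label{thm:nine}
Every one-face network that satisfies the cut condition has a routing with
$$
\load(z)\leq 9\,\cp(z)\qquad\text{for all } z\in V\cup E\,.
$$
If the demands and the finite capacities are integers, this routing can be taken half-integral, and there is an integral routing with $\load(z)\leq 18\,\cp(z)$ for all $z$.
\end{theorem}

For example, suppose that $k$ pairs lie on one face and no vertex set $S$ separates more than $|S|$ of them. Then all $k$ pairs can be joined by paths that use each vertex at most $18$ times. We also raise the lower bound.

\begin{theorem}\label{thm:two}
For every $n\geq1$ there is a one-face network with unit vertex capacities and infinite edge capacities that satisfies the cut condition, and in which every routing puts load at least $2-\frac1{n+1}$ on some vertex.
\end{theorem}

The optimal constant for fractional routings therefore lies between $2$ and $9$. We do not determine it.

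The convention of \cite{LMM15} differs slightly from ours. There a path is charged one half at each of its ends, and a cut gets half credit for a pair with exactly one terminal in the cut. Suppose their cut condition holds, and let $\dem(v)$ be the total demand at $v$. Then $\dem(v)\leq 2\cp(v)$, and our cut condition holds for the capacities $\cp(v)+\frac12\dem(v)$. Theorem~\ref{thm:nine} gives a routing whose load at $v$, measured in their way, is at most $9\cp(v)+4\dem(v)\leq17\cp(v)$. Thus the routable fraction in their node-capacitated theorem can be taken to be $1/17$. It cannot exceed $1/2$, as one sees by moving the terminals in Theorem~\ref{thm:two} to pendant vertices of large capacity.

\medskip
\noindent
{\bf Related work.}
Krauthgamer, Lee, and Rika \cite{KLR19} extended the result of \cite{LMM15} to terminals on $\gamma$ faces, with congestion $O(\gamma)$. Both papers also cover polymatroid capacities, which we do not treat. For edge capacities, a recent preprint \cite{Ope26} proves the planar embedding conjecture, and hence a constant flow/cut gap for arbitrary demands in planar graphs. All of these results concern fractional routings. Chekuri, Shepherd, and Weibel \cite{CSW13} pointed out this limitation of the embedding method, and studied integral flow/cut gaps for edge capacities by direct arguments.

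\subsection{Edge and vertex capacities together}

One can model the capacity of an edge by subdividing it, but a theorem with constant congestion then overloads the edges as well, and the exactness of Theorem~\ref{thm:OS} is lost. Our second result shows that nearly all of the loss can be confined to the vertices.

\begin{theorem}[Nearly exact Okamura-Seymour Theorem]\label{thm:eps}
For every $\e\in(0,1]$, every one-face network that satisfies the cut condition has a routing with
$$
\load(e)\leq(1+\e)\,\cp(e)\quad\text{for all } e\in E,\qquad
\load(v)\leq\frac{41}{\e}\,\cp(v)\quad\text{for all } v\in V\,.
$$
\end{theorem}

Apart from the value $41$, this trade-off is best possible. In particular, no bound on the vertex congestion holds if the edge capacities must be respected exactly.

\begin{theorem}\label{thm:epslower}
For every $\e\in(0,\frac12]$ there is a one-face network satisfying the cut condition, with a vertex $v$ of capacity $1$, such that every routing with $\load(e)\leq(1+\e)\cp(e)$ for all edges has $\load(v)\geq\frac1{4\e}$.
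\end{theorem}

\subsection{Dual lengths and routings}\label{sec:dual}

We will choose a capacity for each edge so that Theorem~\ref{thm:OS} applies and the chosen capacities around each vertex have a small sum. It is convenient to regard these capacities as lengths in the planar dual.

We first put the network in a normal form. Replace every infinite capacity by the total demand. The cut condition forbids demands between different components, so we may assume that $G$ is connected and has $n\geq2$ terminals. Subdivide each edge $e$ by a vertex of capacity $\cp(e)$, and discard the edge capacities. Draw the graph inside a closed disk $\Disk$, with the terminals on the outer face. Join each terminal to a new uncapacitated vertex on $\partial\Disk$, called a {\em port}, and move its demands to that port. Finally, alongside each of the $n$ arcs of $\partial \Disk$ between consecutive ports, join these ports by a path of length two through a new vertex of capacity $0$.

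We continue to write $G$ for the resulting graph. Its vertices other than the ports are {\em inner}, and $c(v)$ denotes the capacity of an inner vertex $v$. The cut condition holds for every set of inner vertices. A routing with no load on the vertices of capacity $0$ yields a routing in the original network with the corresponding loads.

\medskip
\noindent
{\bf Regions, gaps, and steps.}
A {\em region} is a component of $\Disk\setminus G$. The $n$ regions that meet $\partial\Disk$ are the {\em gaps} $a_0,\ldots,a_{n-1}$, listed clockwise. We represent each region by a point in it, taken on $\partial\Disk$ in the case of a gap. For gaps $a,b$, let $d(a,b)$ be the total demand between ports in different components of $\partial\Disk\setminus\{a,b\}$.

A {\em step at $v$} is a pair $(v,e)$, where $v$ is an inner vertex and $e$ is an edge incident to $v$. We view it as a link between the regions on the two sides of $e$. The regions and steps form a plane multigraph $\Gamma$. A non-negative length function $x$ on the steps is {\em feasible} if every walk in $\Gamma$ between two gaps $a,b$ has length at least $d(a,b)$.

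\begin{lemma}\label{lem:route}
If $x$ is feasible, then there is a routing with $\load(v)\leq\frac12\sum_{e\ni v}x(v,e)$ for every inner vertex $v$. It can be taken half-integral if $x$ and the demands are integral.
\end{lemma}

\begin{proof}
Give each edge $e$ the capacity $\min_v x(v,e)$, where $v$ ranges over the inner ends of $e$. It is standard that the cut condition for edge capacities need only be checked on cuts with both sides connected (see, e.g., \cite[Sec.~2]{CSW13}). Such a cut is a cycle of the planar dual. If it separates two ports, the cycle passes through the outer face, so it gives a walk in $\Gamma$ between two gaps $a,b$ whose length is the capacity of the cut. The demand across the cut is $d(a,b)$. Hence Theorem~\ref{thm:OS} applies. To finish, note that a path between ports uses two edges at each inner vertex that it visits.
\end{proof}

\subsection{The length theorem}

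By Lemma~\ref{lem:route}, both upper bounds reduce to the following statement.

\begin{theorem}\label{thm:lengths}
Consider a network in normal form that satisfies the cut condition.
\begin{enumerate}[(i)]
\item There is a feasible $x$ with $\sum_{e\ni v}x(v,e)\leq18\,c(v)$ for every inner vertex $v$. It can be taken integral if $c$ and the demands are integral.
\item For every $\e\in(0,1]$ there is a feasible $x$ with $x(v,e)\leq(1+\e)c(v)$ for every step and $\sum_{e\ni v}x(v,e)\leq81\,c(v)/\e$ for every inner vertex $v$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:nine} and~\ref{thm:eps}]
Part (i) and Lemma~\ref{lem:route} give the routing with congestion $9$, half-integral for integer data. A half-integral routing serves a pair $\{s,t\}$ by $2\dem(s,t)$ paths of weight $\frac12$, counted with multiplicity. Keep half of them and give them weight $1$. This at most doubles each load.

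Part (ii) and Lemma~\ref{lem:route} give load at most $41c(v)/\e$ at each inner vertex. An original edge $e$ corresponds to an inner vertex with two steps, so its load is at most $(1+\e)\cp(e)$.
\end{proof}

Giving every step at $v$ the length $c(v)$ would be feasible, at a cost proportional to the degree of $v$. We remove the dependence on the degree in two stages.

\medskip
\noindent
{\bf First stage: Potentials on sectors.}
In Section~\ref{sec:sectors}, we cut the disk into sectors along a dual shortest-path tree that joins one gap to all the others. Distances between the two sides of a sector can be certified by a few potential functions, each of which has total variation at most $2c(v)$ around every vertex $v$. This handles all the steps except those between the branches of the tree at a vertex where it forks. Arbitrarily many sectors may meet at such a vertex.

\medskip
\noindent
{\bf Second stage: The forks.}
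In Section~\ref{sec:forks}, we give the remaining steps minimal lengths. The first stage is arranged so that moving toward or away from the root costs $\beta>1$ times as much as it does along the tree. A tight path through a fork $v$ must therefore have both ends close to $v$ in the tree. We apply the cut condition to subtrees joining many such ends to $v$, and this bounds the total length needed at $v$.

\medskip
Several ingredients are classical. Dual distances were used as flow potentials by Hassin \cite{Has81}. Cutting a plane graph open along a tree is used, for instance, in \cite{Kle06,KLR19}. Inequality \eqref{eq:cross} below is the Kalmanson, or Monge, property \cite{Kal75,FR06}, and the offsets in Lemma~\ref{lem:chain} are the dual solution associated with the northwest-corner rule for Monge arrays \cite{Hof63}.

\subsection{Preliminaries}

A {\em corner} of an inner vertex $v$ is an angle between consecutive edges at $v$. The {\em radial graph} $H$ has the regions and the inner vertices as its nodes. For each corner of $v$, it has an edge from $v$ to the region containing that corner. It is a connected plane graph that meets $G$ only in inner vertices, and each gap has degree one in $H$.

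We draw the step $(v,e)$ close to the two edges of $H$ that flank $e$ at $v$, so that the three bound a thin triangle. Then $H\cup\Gamma$ is a plane graph, and a step meets $H$ only at its ends. Each gap has a single neighbor in $\Gamma$, so it is never an internal node of a simple path in $\Gamma$. For a function $\varphi$ on regions and a step $s$ with ends $z,z'$, write $|\nabla\varphi(s)|=|\varphi(z)-\varphi(z')|$.

The {\em weight} $c(K)$ of a subgraph $K\subseteq H$ is the total capacity of its inner vertices. For a closed disk $\Sigma\subseteq\Disk$ and regions $p,q$ whose points lie in $\Sigma$, let $\delta_\Sigma(p,q)$ be the least weight of a $p$-$q$ path of $H$ contained in $\Sigma$.

Let $\dist$ be a shortest-path distance in a plane graph drawn in a disk, with non-negative weights on nodes or edges. If the nodes $w_1,w_2,w_3,w_4$ appear in this order on the boundary, with repetitions allowed, then
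\begin{equation}\label{eq:cross}
\dist(w_1,w_4)+\dist(w_2,w_3)\leq\dist(w_1,w_3)+\dist(w_2,w_4)\,.
\end{equation}
Indeed, the two paths on the right share a node, where we can exchange their tails.

For a set $A$ of gaps, let $\mu(A)$ be the total demand between ports in different components of $\partial\Disk\setminus A$. Thus $d(a,b)=\mu(\{a,b\})$. We order the gaps by their indices.

\begin{lemma}\label{lem:demand}
The function $d$ is a pseudometric on the gaps and satisfies \eqref{eq:cross}. Moreover:
\begin{enumerate}[(a)]
\item If $K\subseteq H$ is connected and contains $A$, then $\mu(A)\leq c(K)$. In particular, $d(a,b)\leq\delta_\Sigma(a,b)$ for gaps $a,b$ in $\Sigma$.
\item If $z_1\leq\cdots\leq z_m$ are gaps, then $\sum_{i<m}d(z_i,z_{i+1})\leq2\mu(\{z_1,\ldots,z_m\})$.
\item If $m\geq2$ and $p_1\leq q_1\leq p_2\leq q_2\leq\cdots\leq p_m\leq q_m$ are gaps, then
$$\sum_{i=1}^m d(p_i,q_i)\leq\mu(\{p_1,\ldots,p_m\})+\mu(\{q_1,\ldots,q_m\})\,.$$
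\end{enumerate}
\end{lemma}

\begin{proof}
A pair of ports counted by $\mu(A)$ is separated on the circle by two gaps of $A$. The path of $K$ between these gaps meets every path of $G$ between the two ports, necessarily in an inner vertex of $K$. So (a) follows from the cut condition.

The other assertions are linear in the demands, so consider a single unit demand. It divides the gaps into two circular intervals, and $\mu(A)$ is $1$ or $0$ according to whether $A$ meets both. The triangle inequality, \eqref{eq:cross}, and (b) follow at once. In (c), at most two of the pairs $(p_i,q_i)$ are split. If two are, they pass between the intervals in opposite directions, and both terms on the right equal $1$. If exactly one is, then some other pair lies within one interval, and at least one term on the right equals $1$.
\end{proof}

\section{Potentials on sectors}\label{sec:sectors}

In this section we assign lengths to all the steps outside the forks. Section~\ref{sec:tree} describes the decomposition of the disk. Section~\ref{sec:flatten} shows how to turn a distance function into a potential of small variation, and Section~\ref{sec:cross} selects the potentials that we need.

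\subsection{The shortest-path tree}\label{sec:tree}

For a node $z$ of $H$, let $D(z)$ be the least weight of a path from $a_0$ to $z$, with both ends included. Take a shortest-path tree of $H$ rooted at $a_0$, and let $T$ be the union of its paths to the gaps. A {\em tree region} is a region that is a node of $T$.

The tree $T$ divides $\Disk$ into $n$ closed disks, called {\em sectors}. Each is bounded by the arc of $\partial\Disk$ between two consecutive gaps and the path of $T$ joining them. The node of this path nearest to the root in $T$ is the {\em apex} of the sector, and the two subpaths that start at the apex are its {\em sides}. Every step lies in exactly one sector. For regions $p,q$ in a sector $\Sigma$,
\begin{equation}\label{eq:side}
\delta_\Sigma(p,q)\geq|D(p)-D(q)|,\quad\text{with equality if $p$ and $q$ lie on the same side.}
\end{equation}

A {\em fork} is an inner vertex with at least two children in $T$. The {\em crown} of a fork $v$ consists of the steps at $v$ that lie in sectors with apex $v$. These steps form a walk around $v$ from its first child to its last child. For any inner vertex, the steps at that vertex that are not crown steps lie in at most two sectors.

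\subsection{Flattening a distance function}\label{sec:flatten}

The next lemma will be applied in two situations. In the first, $\Sigma=\Disk$, $P$ is the set of all gaps, and $Q=\{a_0\}$. In the second, $\Sigma$ is a sector, and $P$ and $Q$ are the sets of regions on its two sides. In both cases the part of $H$ in $\Sigma$ is connected. The neighbors of an inner vertex $v$ in this part are connected to one another by the steps at $v$ that lie in $\Sigma$.

\begin{lemma}\label{lem:flatten}
Let $q_1,\ldots,q_m\in Q$ and $o_1,\ldots,o_m\in\mathbb R$. For a region $z$ in $\Sigma$, define
$$
g(z)=\min_i\big(o_i+\delta_\Sigma(q_i,z)\big),\qquad \varphi(z)=\max_W\ \min_{z'\in W}g(z')\,,
$$
where $W$ ranges over the walks of $\Gamma$ in $\Sigma$ from $z$ to $P$. Then $\varphi\leq g$, with equality on $P$. For every inner vertex $v$, the steps $s$ at $v$ that lie in $\Sigma$ satisfy
\begin{equation}\label{eq:potential}
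\max_s|\nabla\varphi(s)|\leq c(v)\qquad\text{and}\qquad\sum_s|\nabla\varphi(s)|\leq2c(v)\,.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is clear. Throughout, we work with the parts of $H$ and $\Gamma$ in $\Sigma$. The values of $g$ at the neighbors of $v$ in $H$ differ by at most $c(v)$. If $z,z'$ are two such neighbors, then walking around $v$ from $z'$ to $z$ shows that
$$\varphi(z')\geq\min\{\varphi(z),\,g(z)-c(v)\}\geq\varphi(z)-c(v)\,.$$
So the values of $\varphi$ around $v$ lie in an interval of length $c(v)$. By integrating over this interval, it suffices to show that if $t$ is not a value of $g$, then at most two steps at $v$ join a region with $\varphi>t$ to one with $\varphi<t$.

Suppose that three steps do so. From the upper end of each there is a walk of $\Gamma$ to $P$ through regions with $g>t$. The lower end $z$ of each has $g(z)<t$, since otherwise this walk could be extended to show that $\varphi(z)>t$. Take a path of $H$ from $Q$ to $z$ that attains the minimum defining $g(z)$. All regions on this path, and all neighbors of inner vertices on it, have $g\leq g(z)<t$. In particular the path avoids $v$.

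Outside $\Sigma$, add a node $p^*$ joined to all of $P$ and a node $q^*$ joined to all of $Q$. This can be done without crossings in both of our situations. Subdivide each of the three steps, and join the new midpoint to $v$ inside the thin triangle of the step. The resulting graph is planar. It contains three disjoint connected sets, each adjacent to all three midpoints: the set $\{v\}$, the node $p^*$ with the three walks, and the node $q^*$ with the three paths. This is a $K_{3,3}$ minor, a contradiction.
\end{proof}

We call a function satisfying \eqref{eq:potential} a {\em potential on $\Sigma$}. Let $f$ be the potential on $\Disk$ that Lemma~\ref{lem:flatten} produces from $g=D$.

\begin{lemma}\label{lem:radial}
We have $f(z)=D(z)$ for every tree region $z$, and $f(z)=D(v)$ for every region $z$ on the crown of a fork $v$.
\end{lemma}

\begin{proof}
If $u$ is an inner vertex of $T$, its parent minimizes $D$ among the neighbors of $u$ in $H$. So we may follow $T$ from a tree region $z$ to a descendant gap, using steps to go around each inner vertex, without meeting a value of $D$ below $D(z)$. This proves the first assertion.

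Now let $z$ be on the crown of $v$. A path of $H$ from $a_0$ to $z$ must meet a side of a sector with apex $v$, so $D(z)\geq D(v)$. Equality holds because $z$ is adjacent to $v$. The crown joins $z$ to a child of $v$, where $f=D(v)$ by the first assertion. Hence $f(z)=D(v)$.
\end{proof}

\subsection{Crossing a sector}\label{sec:cross}

Fix a sector $\Sigma$ and write $\delta=\delta_\Sigma$. Let $P$ and $Q$ list the regions on its two sides, each ordered away from the apex. If the apex is a region, both lists begin with a copy of it. A {\em chain} is a sequence $(p_1,q_1),\ldots,(p_m,q_m)$ in $P\times Q$ that is non-decreasing in both coordinates.

\begin{lemma}\label{lem:chain}
For every chain there is a potential $\varphi$ on $\Sigma$, integral if $c$ is, such that for all $p\in P$, $q\in Q$, and all $j$,
$$
\varphi(p)-\varphi(q)\geq\delta(p_j,q_j)-|D(p)-D(p_j)|-|D(q)-D(q_j)|\,.
$$
\end{lemma}

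\begin{proof}
For the empty chain take $\varphi=0$. Otherwise put $o_1=0$ and $o_{i+1}=o_i+\delta(p_i,q_i)-\delta(p_i,q_{i+1})$, and define $g$ and $\varphi$ as in Lemma~\ref{lem:flatten}. When $i$ increases by one, the quantity $o_i+\delta(p_j,q_i)$ changes by
$$
\delta(p_i,q_i)+\delta(p_j,q_{i+1})-\delta(p_i,q_{i+1})-\delta(p_j,q_i)\,.
$$
By \eqref{eq:cross}, this is non-positive for $i<j$ and non-negative for $i\geq j$. Therefore $g(p_j)=o_j+\delta(p_j,q_j)$, while $g(q_j)\leq o_j$. The function $g$ is $1$-Lipschitz with respect to $\delta$, and $\varphi(p)-\varphi(q)\geq g(p)-g(q)$. The lemma now follows from \eqref{eq:side}.
\end{proof}

\begin{lemma}\label{lem:one}
There is a potential $\varphi$ on $\Sigma$, integral if $c$ is, such that for all $p\in P$ and $q\in Q$,
$$|\varphi(p)-\varphi(q)|+2|D(p)-D(q)|\geq\delta(p,q)\,.$$
\end{lemma}

\begin{proof}
Merge $P$ and $Q$, preserving the order of each, into one list along which $D$ is non-decreasing. The pairs of adjacent entries that come from different sides form a chain. Let $\varphi$ be its potential.

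In the part of the merged list running from $p$ to $q$, some entry $p'\in P$ is followed immediately by an entry $q'\in Q$. Then $u=|D(p)-D(p')|+|D(q)-D(q')|$ is at most $|D(p)-D(q)|$, and
$\varphi(p)-\varphi(q)\geq\delta(p',q')-u\geq\delta(p,q)-2u$.
\end{proof}

\begin{lemma}\label{lem:many}
For every integer $k\geq1$ there is a set $\Phi$ of at most $2k$ potentials on $\Sigma$ such that for all $p\in P$ and $q\in Q$,
$$\max_{\varphi\in\Phi}|\varphi(p)-\varphi(q)|\geq\frac{k-1}{k+1}\,\delta(p,q)\,.$$
\end{lemma}

\begin{proof}
We give $k$ potentials that handle the pairs with $D(p)\geq D(q)$. Exchanging $P$ and $Q$ gives the other $k$. For $\sigma\in\{\frac1k,\frac2k,\ldots,1\}$, let
$$E_\sigma(p,q)=\sigma\,\delta(p,q)-D(p)+D(q)\,.$$
By \eqref{eq:side} and the triangle inequality, $E_\sigma$ is non-decreasing in $q$. Let $\pi_\sigma(q)$ be the last $p\in P$ with $E_\sigma(p,q)\geq0$, if there is one. The pairs $(\pi_\sigma(q),q)$ then form a chain. Let $\varphi_\sigma$ be its potential.

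Fix $p,q$ with $D(p)\geq D(q)$, and put $M=\delta(p,q)$. By \eqref{eq:side}, $E_1(p,q)\geq0$. For the least $\sigma$ with $E_\sigma(p,q)\geq0$, we have $E_\sigma(p,q)\leq M/k$. Let $p'=\pi_\sigma(q)\geq p$, and define
$$u=D(p')-D(p),\qquad\lambda=M+u-\delta(p',q)\,.$$
The triangle inequality gives $0\leq\lambda\leq2u$, and Lemma~\ref{lem:chain} gives $\varphi_\sigma(p)-\varphi_\sigma(q)\geq M-\lambda$. Finally,
$$
0\leq E_\sigma(p',q)=E_\sigma(p,q)-\sigma\lambda-(1-\sigma)u\leq\frac Mk-\frac{1+\sigma}{2}\,\lambda\,.
$$
Since $\sigma\geq1/k$, it follows that $\lambda\leq2M/(k+1)$.
\end{proof}

\section{Assigning lengths at the forks}\label{sec:forks}

It remains to give lengths to the crown steps. For $\beta>1$, call a length function $x_0$ on the steps {\em $\beta$-admissible} if the following hold.
\begin{enumerate}
\item[(A1)] We have $x_0(s)\geq\beta|\nabla f(s)|$ for every step $s$, and $x_0(s)=0$ for every crown step.
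\item[(A2)] If a walk of $\Gamma$ lies in a sector $\Sigma$, joins two tree regions $p,q$, and uses no crown step, then its length is at least $\delta_\Sigma(p,q)$.
\end{enumerate}
The two parts of (A1) are compatible, because $f$ is constant on each crown.

\begin{theorem}\label{thm:crown}
Let $x_0$ be $\beta$-admissible. There is a feasible $x$ that agrees with $x_0$ outside the crowns and has the following property. For every fork $v$, each step in the crown of $v$ has length at most $c(v)$, and the total length of the crown is at most
$$\left(4+\frac{8+\max\{0,2-\beta\}}{\beta-1}\right)c(v)\,.$$
If $x_0$, $c$, and the demands are integral, then $x$ can be taken integral.
\end{theorem}

\subsection{Framework}

The {\em cone} $C_v$ of a fork $v$ is the union of the sectors whose apex is $v$ or a descendant of $v$. It is a closed disk, bounded by an arc of $\partial\Disk$ and by the paths of $T$ from $v$ to its first and last descendant gaps. Let $L_v$ and $R_v$ be the sets of regions other than gaps on these two paths. The {\em rim} of $C_v$ is the linearly ordered set that lists $L_v$ going away from $v$, then the gaps of $C_v$ in order, and then $R_v$ going toward $v$. This is the order in which these regions appear on the boundary of $C_v$.

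For $p,q$ on the rim, define the {\em requirement}
$$
r(p,q)=\begin{cases} d(p,q)&\text{if $p$ and $q$ are both gaps,}\\ \delta_{C_v}(p,q)&\text{otherwise.}\end{cases}
$$
We treat the forks one at a time, each after all the forks that descend from it. When we treat $v$, we choose the lengths on its crown so as to ensure:
\begin{quote}
$(\ast_v)$ Every walk of $\Gamma$ in $C_v$ between rim regions $p,q$ has length at least $r(p,q)$.
\end{quote}
Lengths only increase during this process, so $(\ast_v)$ remains true once it has been established.

\begin{lemma}\label{lem:pieces}
Suppose that $(\ast_u)$ holds for every fork $u$ that is a proper descendant of $v$. Then the bound in $(\ast_v)$ holds for walks that use no step in the crown of $v$. If $(\ast_u)$ holds for every fork $u$, then the lengths are feasible.
\end{lemma}

\begin{proof}
Put $K=C_v$ for the first assertion and $K=\Disk$ for the second. Tile $K$ by the maximal cones $C_u$ among those covered by the hypothesis, together with the sectors of $K$ outside these cones. We may assume that the walk is a simple path. It uses no crown step in a tile that is one of the remaining sectors.

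Break the path wherever two consecutive steps lie in different tiles. The ends of each piece are tree regions on the boundary of its tile, and no internal break point is a gap. If there is just one piece and both its ends are gaps, then its length is at least $d(p,q)$, either by $(\ast_u)$ or by (A2) and Lemma~\ref{lem:demand}(a). Otherwise no piece joins two gaps. Then by $(\ast_u)$ or (A2), each piece is at least as long as the $\delta_K$-distance between its ends. The whole path has length at least $\delta_K(p,q)$, which is at least $d(p,q)$ when $p,q$ are gaps.
\end{proof}

Now fix the fork $v$ being treated, and write $c=c(v)$. Let $F_0,\ldots,F_m$ be the regions along its crown, from the first child to the last. For $y\in[0,c]^m$, give the step from $F_{j-1}$ to $F_j$ the length $y_j$. Let $\rho_y$ be the resulting distance in the part of $\Gamma$ that lies in $C_v$.

For $p$ on the rim, put $h(p)=D(p)-D(v)$. This is the weight of the path of $T$ from $v$ to $p$, excluding $v$. By (A1) and Lemma~\ref{lem:radial},
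\begin{equation}\label{eq:slack}
\rho_y(p,F_j)\geq\beta\,h(p)\qquad\text{for all } j\,.
\end{equation}
On the other hand, we can join rim regions to $v$ along $T$. Together with Lemma~\ref{lem:demand}(a), this shows that for all rim regions $p,q$ and every set $A$ of gaps of $C_v$,
\begin{equation}\label{eq:steiner}
r(p,q)\leq c+h(p)+h(q),\qquad\mu(A)\leq c+\sum_{a\in A}h(a)\,.
\end{equation}

We cover the unordered pairs of rim regions by three families: the pairs that meet $L_v$, the pairs that meet $R_v$, and the pairs of gaps. Say that $y$ {\em serves} a family if $\rho_y(p,q)\geq r(p,q)$ for all its pairs. The vector $(c,\ldots,c)$ serves all three. Indeed, Lemma~\ref{lem:pieces} handles walks that avoid the steps of the crown, and any other walk has length at least $\beta h(p)+c+\beta h(q)\geq r(p,q)$.

For each family separately, choose $y\in[0,c]^m$ that serves it and minimizes $\sum_j y_j$. In the integral case, minimize over integer vectors. The coordinatewise maximum of the three vectors establishes $(\ast_v)$, so our task is to bound the three sums.

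\subsection{Ordering the tight pairs}

Fix one family and its minimizer $y$, and write $\rho=\rho_y$. We may assume that $y\neq0$. List the crown steps of positive length in order. Say that there are $N$ of them, and that the $i$th runs from $U_i$ to $W_i$ and has length $\eta_i$. Note that $\rho(W_i,U_{i+1})=0$.

\begin{lemma}\label{lem:tight}
There are pairs $p_i\leq q_i$ in the family, with $p_1\leq\cdots\leq p_N$ and $q_1\leq\cdots\leq q_N$, such that
\begin{equation}\label{eq:tight}
\rho(p_i,U_i)+\eta_i+\rho(W_i,q_i)=r(p_i,q_i)\qquad\text{for } i=1,\ldots,N\,.
\end{equation}
\end{lemma}

\begin{proof}
Remove a small neighborhood of $v$ from $C_v$, and attach to $F_0,\ldots,F_m$ the remaining stubs of their radial edges to $v$, with length zero. The ends of the stubs and the rim regions then lie on the boundary of a disk, and \eqref{eq:cross} gives
\begin{equation}\label{eq:monge}
\rho(p,F_i)+\rho(q,F_j)\leq\rho(q,F_i)+\rho(p,F_j)\qquad\text{for } p\leq q \text{ on the rim and } i\leq j\,.
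\end{equation}

By minimality, the $i$th positive step lies on a simple path of length exactly $r(p_i,q_i)$ between some pair $p_i\leq q_i$ of the family. Otherwise we could lower $\eta_i$ slightly, or by $1$ in the integral case. Whichever way this path traverses the step, \eqref{eq:monge} shows that the left side of \eqref{eq:tight} is at most its length. The reverse inequality holds for every pair of the family, because $y$ serves it. So \eqref{eq:tight} holds.

Now sort the sequences $(p_i)$ and $(q_i)$ separately. The new pairs still satisfy $p_i\leq q_i$. They still belong to the family, since $L_v$ is an initial segment of the rim and $R_v$ is a final segment. By \eqref{eq:monge}, sorting does not increase the sum over $i$ of the left sides of \eqref{eq:tight}.

The new collection of pairs arises from the old one by repeatedly replacing nested pairs $(p,q),(p',q')$, where $p<p'\leq q'<q$, by $(p,q'),(p',q)$. Within one family, $r$ is always $d$ or always $\delta_{C_v}$, and both satisfy \eqref{eq:cross}. So the sum of the right sides does not decrease. As each left side is at least the corresponding right side, equality holds for every $i$ after sorting.
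\end{proof}

We record two consequences. Combining \eqref{eq:tight} with \eqref{eq:slack} and \eqref{eq:steiner} gives
\begin{equation}\label{eq:short}
\beta\big(h(p_i)+h(q_i)\big)\leq r(p_i,q_i),\qquad\text{and hence}\qquad h(p_i)+h(q_i)\leq\frac{c}{\beta-1}\,.
\end{equation}
Next, for $i\geq2$ the pair $\{p_i,q_{i-1}\}$ belongs to the family. Since $\rho(W_{i-1},U_i)=0$, we get $\rho(p_i,U_i)+\rho(W_{i-1},q_{i-1})\geq r(p_i,q_{i-1})$. Summing \eqref{eq:tight} over $i$, and applying \eqref{eq:slack} to the two unmatched terms, yields
\begin{equation}\label{eq:telescope}
\sum_{i=1}^N\eta_i\ \leq\ r(p_1,q_1)+\sum_{i=2}^N\big[r(p_i,q_i)-r(p_i,q_{i-1})\big]-\beta h(p_1)-\beta h(q_N)\,.
\end{equation}

\subsection{Bounding the length of a crown}

\begin{claim}\label{claim:wall}
For the family of pairs that meet $R_v$, and for the family of pairs that meet $L_v$, we have $\sum_j y_j\leq c+\frac{2c}{\beta-1}$.
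\end{claim}

\begin{proof}
The two cases are mirror images, so consider $R_v$. All the $q_i$ lie in $R_v$, and they move toward $v$ as $i$ increases. By the triangle inequality for $\delta_{C_v}$, the $i$th bracket in \eqref{eq:telescope} is at most $h(q_{i-1})-h(q_i)$. So the brackets sum to at most $h(q_1)$. By \eqref{eq:steiner}, $r(p_1,q_1)-\beta h(p_1)\leq c+h(q_1)$. Thus $\sum_i\eta_i\leq c+2h(q_1)$, and \eqref{eq:short} completes the proof.
\end{proof}

The last family is the only place where we need cuts that join more than two gaps.

\begin{claim}\label{claim:gaps}
For the family of pairs of gaps, we have $\sum_j y_j\leq2c+\frac{4+\max\{0,2-\beta\}}{\beta-1}\,c$.
\end{claim}

\begin{proof}
Here $r=d$. Select indices greedily: put $i_1=1$, and let $i_{l+1}$ be the least $i>i_l$ with $p_i\geq q_{i_l}$, as long as there is one. If $i_\ell$ is the last index selected, then
\begin{equation}\label{eq:sequence}
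p_{i_1}\leq q_{i_1}\leq p_{i_2}\leq q_{i_2}\leq\cdots\leq p_{i_\ell}\leq q_{i_\ell}\leq q_N\,.
\end{equation}
Let $B=\sum_{l=1}^\ell\big(h(p_{i_l})+h(q_{i_l})\big)$. We have
$$\beta B\leq\sum_{l=1}^\ell d(p_{i_l},q_{i_l})\leq2c+B\,.$$
The first inequality is \eqref{eq:short}. The second follows from Lemma~\ref{lem:demand}(c) and \eqref{eq:steiner} if $\ell\geq2$, and directly from \eqref{eq:steiner} if $\ell=1$. Hence $B\leq2c/(\beta-1)$.

We now bound the brackets in \eqref{eq:telescope}. Fix $l$ and write $b=q_{i_l}$. Let $j=i_{l+1}$, or $j=N+1$ if $l=\ell$. For $i_l<i<j$ we have $p_i<b\leq q_{i-1}\leq q_i$, so \eqref{eq:cross} gives
$$d(p_i,q_i)-d(p_i,q_{i-1})\leq d(b,q_i)-d(b,q_{i-1})\,.$$
The brackets with $i_l<i<j$ therefore sum to at most $d(b,q_{j-1})$. If $l<\ell$, then adding the bracket with $i=j$ gives at most
$$d(b,q_{j-1})-d(p_j,q_{j-1})+d(p_j,q_j)\leq d(b,p_j)+d(p_j,q_j)\,.$$
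It follows that $d(p_1,q_1)$ plus the sum of all the brackets is at most the sum of the $d$-distances between consecutive terms of \eqref{eq:sequence}. By Lemma~\ref{lem:demand}(b) and \eqref{eq:steiner}, the latter sum is at most $2(c+B+h(q_N))$. So \eqref{eq:telescope} gives
$$\sum_i\eta_i\leq2c+2B+(2-\beta)h(q_N)\,.$$
The claim follows from the bound on $B$ and from \eqref{eq:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crown}]
At each fork $v$, use the coordinatewise maximum of the three minimizers. Its entries are at most $c(v)$, and it establishes $(\ast_v)$. Adding the bounds of Claims~\ref{claim:wall} and~\ref{claim:gaps} over the three families gives the stated total. When all forks have been treated, the lengths are feasible by Lemma~\ref{lem:pieces}.
\end{proof}

We can now prove the length theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lengths}]
In both parts we set $x_0=0$ on the crown steps. Recall that the other steps at an inner vertex lie in at most two sectors. Note also that (A2) follows from (A1) when $p$ and $q$ lie on the same side of the sector, by \eqref{eq:side} and Lemma~\ref{lem:radial}.

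\medskip
\noindent
{\bf Proof of (i).}
For each sector $\Sigma$, let $\varphi_\Sigma$ be the potential of Lemma~\ref{lem:one}. For a step $s$ in $\Sigma$ that is not a crown step, put
$$x_0(s)=3|\nabla f(s)|+|\nabla\varphi_\Sigma(s)|\,.$$
By Lemmas~\ref{lem:radial} and~\ref{lem:one}, $x_0$ is $3$-admissible, and it is integral if $c$ is. By \eqref{eq:potential}, its sum over the steps at $v$ is at most $3\cdot2c(v)+2\cdot2c(v)=10c(v)$. Theorem~\ref{thm:crown} with $\beta=3$ adds at most $8c(v)$.

\medskip
\noindent
{\bf Proof of (ii).}
Let $\beta=1+\e$ and $k=\lceil2/\e\rceil+1$, so that $\beta\frac{k-1}{k+1}\geq1$ and $k\leq4/\e$. For each sector $\Sigma$, let $\Phi_\Sigma$ be the set given by Lemma~\ref{lem:many}. For a step $s$ in $\Sigma$ that is not a crown step, put
$$x_0(s)=\beta\max_{\varphi\in\Phi_\Sigma\cup\{f\}}|\nabla\varphi(s)|\,.$$
Then $x_0$ is $\beta$-admissible. By \eqref{eq:potential}, each step at $v$ has length at most $\beta c(v)$, and these lengths sum to at most $\beta(2+8k)c(v)\leq68c(v)/\e$. Theorem~\ref{thm:crown} gives each crown step at $v$ a length of at most $c(v)$, and adds at most $(4+9/\e)c(v)\leq13c(v)/\e$ to the sum.
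\end{proof}

\section{Lower bounds}

We finish with the two families of examples.

\subsection{A diagonal grid}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The vertices are the $2n(n+1)$ points $(i,j)\in\{0,\ldots,2n\}^2$ with $i+j$ odd. Two vertices are adjacent if they differ by $(\pm1,\pm1)$. For each odd $j$, there is a unit {\em row demand} between $(0,j)$ and $(2n,j)$, and a unit {\em column demand} between $(j,0)$ and $(j,2n)$. Every path serving one of these $2n$ demands has at least $2n+1$ vertices. So in any routing, the average load of a vertex is at least $(2n+1)/(n+1)$.

To verify the cut condition, join each terminal to a port on a surrounding circle. The regions of this drawing correspond to the points of $\{0,\ldots,2n\}^2$ with even coordinate sum. Each region is incident to the grid vertices at distance one from its point. Given a set $S$ of grid vertices, call two of them {\em linked} if they are incident to a common region, and divide $S$ into classes that are connected under this relation.

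Suppose that $S$ separates the $j$th row demand. By planar duality, some class joins a boundary region above row $j$ to one below it. So $j$ lies in the vertical range of the bounding box of that class. The analogous statement holds for columns. It therefore suffices to show that for a class of $m$ vertices, the two ranges of its bounding box together contain at most $m$ odd integers.

This is true for $m=1$, since each vertex has exactly one odd coordinate. Build the class by adding one linked vertex at a time. If the new vertex differs from an earlier one by $(\pm1,\pm1)$, only its own two coordinates can be new to the ranges. If it differs by $(\pm2,0)$ or $(0,\pm2)$, one range gains at most two consecutive integers. In either case at most one odd integer is added.
\end{proof}

\subsection{A cylinder with a hub}

\begin{proof}[Proof of Theorem~\ref{thm:epslower}]
Let $N=\lfloor\frac1{2\e}\rfloor+1\geq2$. Take a vertex $(p,l)$ for every $p\in\mathbb Z_{4N}$ and $0\leq l\leq N-1$ with $p\equiv l\pmod2$. For $l<N-1$, join $(p,l)$ to $(p\pm1,l+1)$ by edges of capacity $\frac12$. Add a hub $v$ of capacity $1$, joined to the $2N$ vertices of layer $0$ by {\em spokes}. The spokes and all other vertices have infinite capacity. Draw the layers concentrically around $v$, so that layer $N-1$ is on the outer face. There is a unit demand for each of the $N$ antipodal pairs $\{(p,N-1),(p+2N,N-1)\}$.

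\medskip
\noindent
{\bf The load at the hub.}
For even $p$, let $X_p$ be the set of vertices $(p+i,l)$ with $|i|\leq l$. It contains one terminal of each of the $N$ pairs. The edges leaving it are one spoke and $2(N-1)$ edges of capacity $\frac12$. If the edges have congestion at most $1+\e$, this spoke has load at least
$$N-(1+\e)(N-1)=1-\e(N-1)\geq\tfrac12\,.$$
There are $2N$ spokes, and a path through $v$ uses two of them. So $\load(v)\geq N/2\geq\frac1{4\e}$.

\medskip
\noindent
{\bf The cut condition.}
Let $S$ have finite capacity, and suppose that it separates $m\leq N$ pairs. From each terminal $(p,N-1)$, send half a unit along the path
$$(p,N-1),(p+1,N-2),\ldots,(p+N-1,0),\ v,\ (p+N+1,0),\ldots,(p+2N,N-1)\,.$$
This routing uses each edge of capacity $\frac12$ once, so it respects every capacity except that of $v$. This proves the cut condition when $v\notin S$.

For the case $v\in S$, we first show that every edge cut of $G-v$ has capacity at least $1-\frac1N$ times the demand across it. It suffices to consider a cut with both sides connected. Suppose that its sides contain $k$ and $2N-k$ terminals, where $1\leq k\leq N$, so that the demand across it is at most $k$. The cut is a dual cycle through the outer face. Label the bounded faces, and the notches of the outer face between consecutive terminals, by the points $(p,l)$ with $p\not\equiv l \pmod 2$. All labels with $l=0$ refer to the face that contained $v$. Crossing an edge changes both $p$ and $l$ by $\pm1$.

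If the cycle visits the face that contained $v$, it crosses at least $2(N-1)$ edges. Otherwise it must change $p$ by at least $2k$ between leaving and re-entering the outer face, so it crosses at least $2k$ edges. The capacity of the cut is thus at least $\min\{k,N-1\}\geq(1-\frac1N)k$, as required.

Summing this bound over the components of $G-S$ shows that the edges of $S$ have total capacity at least $(1-\frac1N)m\geq m-1$. The hub supplies the remaining unit.
\end{proof}

\begin{thebibliography}{LMM15}

\bibitem[CSW13]{CSW13}
C.~Chekuri, F.~B. Shepherd, and C.~Weibel.
\newblock Flow-cut gaps for integer and fractional multiflows.
\newblock {\em J. Combin. Theory Ser. B}, 103:248--273, 2013. arXiv:1008.2136.

\bibitem[FR06]{FR06}
J.~Fakcharoenphol and S.~Rao.
\newblock Planar graphs, negative weight edges, shortest paths, and near linear time.
\newblock {\em J. Comput. System Sci.}, 72:868--889, 2006.

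\bibitem[Has81]{Has81}
R.~Hassin.
\newblock Maximum flow in $(s,t)$ planar networks.
\newblock {\em Inform. Process. Lett.}, 13:107, 1981.

\bibitem[Hof63]{Hof63}
A.~J. Hoffman.
\newblock On simple linear programming problems.
\newblock In {\em Convexity}, Proc. Sympos. Pure Math. VII, pages 317--327. Amer. Math. Soc., 1963.

\bibitem[Kal75]{Kal75}
K.~Kalmanson.
\newblock Edgeconvex circuits and the traveling salesman problem.
\newblock {\em Canad. J. Math.}, 27:1000--1010, 1975.

\bibitem[Kle06]{Kle06}
P.~N. Klein.
\newblock A subset spanner for planar graphs, with application to subset TSP.
\newblock In {\em Proc. 38th ACM Symposium on Theory of Computing}, 2006.

\bibitem[KLR19]{KLR19}
R.~Krauthgamer, J.~R. Lee, and H.~Rika.
\newblock Flow-cut gaps and face covers in planar graphs.
\newblock In {\em Proc. 30th ACM-SIAM Symposium on Discrete Algorithms}, 2019. arXiv:1811.02685.

\bibitem[LMM15]{LMM15}
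J.~R. Lee, M.~Mendel, and M.~Moharrami.
\newblock A node-capacitated Okamura-Seymour theorem.
\newblock {\em Math. Program.}, 153:381--415, 2015. arXiv:1209.2744.

\bibitem[Ope26]{Ope26}
OpenAI.
\newblock Planar graph metrics embed into $L_1$ with constant distortion.
\newblock Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem[OS81]{OS81}
H.~Okamura and P.~D. Seymour.
\newblock Multicommodity flows in planar graphs.
\newblock {\em J. Combin. Theory Ser. B}, 31:75--81, 1981.

\end{thebibliography}

\end{document}
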